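\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathfrak e}
\newcommand{\oo}{\mathfrak o}
\newcommand{\df}{\mathfrak d}
\newcommand{\Or}{\mathcal O}
\newcommand{\an}{\mathrm{an}}
\newcommand{\comb}{\mathrm{comb}}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
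\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RE}{Re}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1.}}

\title[Cutting, pasting and the Milnor--Turaev torsion]
{Cutting, pasting and the absolute value\\ of the Milnor--Turaev torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burghelea and Haller proved that the Ray--Singer torsion, modified by an
integral co-Euler structure, is the absolute value of a rational function of
the representation, the Milnor--Turaev torsion. Their proof rests on the
comparison theorem of Bismut and Zhang. We give a short proof which assumes
neither that theorem nor the theorem of Cheeger and M\"uller. The main step is
that the torsion of the mapping cone of the Whitney map does not change when
two copies of a collar are rotated into each other. No Witten deformation,
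boundary value problem or degenerating metric is needed.
\end{abstract}

\maketitle

\section{Introduction}

We begin with a question about the depth of a known theorem.

\medskip
\noindent\textbf{Question.}
\textsl{The modified Ray--Singer torsion is the absolute value of a rational
function on the space of generically acyclic representations. Can this be
proved with no more analysis than it takes to define the modified torsion and
to check that it is independent of the metrics?}
\medskip

We show that it can. The theorem in question is due to Burghelea and Haller
\cite[Theorem~4.3]{BH}. For a closed manifold $M$ with an Euler structure $\e$
and a cohomology orientation $\oo$, it says that the Milnor--Turaev torsion
$\mathcal T^{\e,\oo}_\comb$ is a rational function of the representation
$\rho$, it describes the dependence on $\e$ and $\oo$, and it asserts that
\begin{equation}\label{E:main}
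|\mathcal T_\comb^{\e,\oo}(\rho)|
=T_\an(F_\rho,g,\mu)\cdot e^{-S(\omega(\mu),\alpha)}
\end{equation}
for all acyclic $\rho$. Here $T_\an$ is the Ray--Singer torsion, and the last
factor is a correction defined by the co-Euler structure $[g,\alpha]$ dual to
$\e$. The full statement is Theorem~\ref{T:main}. There is no assumption on
the dimension or orientability of $M$, and $\rho$ need not be unimodular.

All the difficulty lies in \eqref{E:main}, which is deduced in \cite{BH} from
the Bismut--Zhang theorem \cite[Theorem~0.2]{BZ}. The proofs of that theorem
in \cite{BZ} and by Burghelea, Friedlander and Kappeler \cite{BFK} analyze the
small and the large spectrum of the Witten Laplacian as the deformation
parameter tends to infinity.\footnote{Shorter arguments are known in special
cases. Braverman \cite{Br} treats unimodular bundles in odd dimension, quoting
the asymptotics of the small spectrum and of determinants of operators with
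parameter. Braverman and Vertman \cite{BV} assume the Cheeger--M\"uller theorem
and treat, in odd dimension, the components of the representation space which
have a unitary regular point.} We replace this analysis by a
deformation over a compact interval, along which the torsion is constant.

The argument runs as follows.

In Section~\ref{S:defect} we introduce the \emph{defect} $\df(M,F)$ of a flat
bundle $F$, acyclic or not. For acyclic $F$ it is the logarithm of the quotient
of the two sides of \eqref{E:main}. We check that it depends on neither the
metrics nor the triangulation. This section is preparatory; similar
invariance statements are in \cite{BFK,BH,Tu}.

Section~\ref{S:cut} contains the main step, Proposition~\ref{P:cut}: the sum of
the defects of two manifolds is unchanged if both are cut along the same
hypersurface and the halves are exchanged. Up to a local term, the defect is
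the logarithm of the torsion of a single complex, the mapping cone of the
Whitney map. We pass from one gluing to the other by rotating two copies of a
collar through the angle $\pi/2$. Since the cone is acyclic \emph{over the
collar itself}, the derivative of the differential is a commutator with an
operator $Q\otimes J$ living on the two collars, where
$J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The variation
of the torsion then vanishes because $\tr J=0$. A handle decomposition of
$M\times[0,1]$ now shows that $\df(M,F)$ is a multiple of $\chi(M)$, which is
zero when $F$ is acyclic. No determinant has to be computed, not even on the
circle. Three more lines remove the condition on $\chi(M)$ and give the
Bismut--Zhang formula for triangulations, Theorem~\ref{T:defect}.

In Section~\ref{S:rep} we recall the definitions from \cite{BH} and prove
Theorem~\ref{T:main}.

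Several ideas are borrowed. The reduction by surgery, starting from the fact
that $M\sqcup M$ bounds, goes back to Cheeger \cite{Ch} and M\"uller \cite{Mu},
and the latter also works with Whitney forms. The relation in
Proposition~\ref{P:cut} and its link with the Euler characteristic come from
the theory of SKK invariants \cite{KKNO}. The quotient of the two torsions was
interpreted as the torsion of a mapping cone by Carey, Mathai and Mishchenko
\cite{CMM}; see also \cite{BFK}. Mixing two sheets with cut-off functions is
familiar from relative index theory, as in Bunke \cite{Bu}. Closest to
Section~\ref{SS:rot} are Vishik's moving boundary conditions \cite{Vi} and the
gauge transformation by which Lesch \cite{Le} treats them; these lead to a
gluing formula for the analytic torsion of manifolds with boundary. What
appears to be new is to rotate the cone instead of the de Rham complex. This
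keeps all complexes acyclic and all heat kernels on closed manifolds, and
leaves no local term to evaluate.

We take for granted the theorems of de Rham and Hodge, the short time expansion
of the heat kernel on a closed manifold \cite{BGV,Gi}, the linear algebra of
torsion \cite{Mi}, and the basic facts on smooth triangulations and handles.
The dependence of the Ray--Singer metric on $g$ and $\mu$ is derived in the
appendix from the variation formula of Ray and Singer and from Patodi's local
Gauss--Bonnet theorem. None of these results compares analytic with
combinatorial torsion.

\section{Two metrics on the determinant line and their defect}\label{S:defect}

In this section and the next, $M$ is a closed manifold of dimension $n\geq1$,
not necessarily connected or orientable, and $F$ is a flat complex vector
bundle of rank $r\geq1$. We write $g$ for a Riemannian metric on $M$ and $\mu$
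for a Hermitian metric on $F$. The determinant line of a graded vector space is
$\det C=\bigotimes_q(\det C^q)^{(-1)^q}$.

\subsection{Characteristic forms}\label{SS:forms}

Let $E(g)\in\Omega^n(M;\Or_M)$ be the Euler form and
$\Psi(g)\in\Omega^{n-1}(TM\setminus M;\pi^*\Or_M)$ the Mathai--Quillen form
\cite{MQ}, where $\Or_M$ is the orientation bundle and $\pi\colon TM\to M$ the
projection. They are built locally from $g$, and with the signs of \cite{BH}
they satisfy
\[
d\Psi(g)=\pi^*E(g),\qquad
\lim_{\epsilon\to0}\int_{\partial(M\setminus B_\epsilon(x))}X^*\Psi(g)
=\ind_X(x)
\]
at an isolated zero $x$ of a vector field $X$. If $X$ is continuous and
piecewise smooth with finitely many zeros, and $\omega$ is a closed one-form
vanishing near them, put
\[
R(\omega,X,g):=\int_M\omega\wedge X^*\Psi(g).
\]
The form $\pi^*\omega\wedge\Psi(g)$ is smooth and closed off the zero section
over $\supp\omega$. Hence \emph{$R$ is unchanged by homotopies of $X$ which
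have no zeros on $\supp\omega$}. If the function $h$ is locally constant near
the zeros of $X$, Stokes' theorem gives
\begin{equation}\label{E:Rdh}
R(dh,X,g)=\sum_x\ind_X(x)h(x)-\int_MhE(g).
\end{equation}

The Kamber--Tondeur form of $\mu$ is the closed one-form
$\omega(\mu):=-d\log|v|_\mu$, where $v$ is any nonzero local parallel section
of $\det F$. It vanishes wherever $\mu$ is parallel. If
$|v|_{\mu'}=e^h|v|_\mu$ on $\det F$, then $\omega(\mu')=\omega(\mu)-dh$.

\subsection{Triangulations and the combinatorial metric}\label{SS:tri}

We use Whitehead's theorems \cite{Wh}, \cite[Sections 8 and 10]{Mun}. Compact
manifolds have smooth triangulations, and one given on the boundary extends.
Two smooth triangulations of $M$ can be made equal by subdividing them and
perturbing them arbitrarily little in the $C^1$ sense. Small perturbations of a
triangulation are triangulations, so any two are related by subdivisions and by
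isotopies through smooth triangulations.

Let $\tau$ be a smooth triangulation and $x_\sigma$ the barycenter of the
simplex $\sigma$. Consider a simplex of the barycentric subdivision, with
vertices $b_0,\dots,b_p$ listed by increasing dimension of the corresponding
simplices of $\tau$, and with barycentric coordinates $\lambda_i$. On it put
\begin{equation}\label{E:X}
X_\tau:=\sum_{i<j}\lambda_i\lambda_j\,(b_j-b_i).
\end{equation}
This defines a continuous, piecewise smooth vector field on $M$, the
\emph{Euler field}. It is tangent to the simplices of the barycentric
subdivision, vanishes at the $x_\sigma$, and elsewhere has positive derivative
on the piecewise linear function with values $\dim\sigma$ at $x_\sigma$. The
fields with these three properties form a convex set, so it is immaterial which
one is used; the Euler field of \cite{BH} is a smoothing of one of them. Near
$x_\sigma$ the flow contracts along $\sigma$ and expands across it, and the
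index is $(-1)^{\dim\sigma}$; cf.\ \cite{HT,Tu}.

The simplicial cochain complex $(C(\tau;F),\delta)$ is the direct sum, over all
simplices, of the spaces $F_\sigma$ of parallel sections over the open star of
$\sigma$. We make the sum orthogonal and give $F_\sigma$ the metric
$\mu_{x_\sigma}$. The canonical isomorphism
$\det C(\tau;F)\cong\det H^*(M;F)$ then defines the \emph{combinatorial metric}
$\|\cdot\|_\tau$ on $\det H^*(M;F)$.

\subsection{The Ray--Singer metric}\label{SS:RS}

The torsion $T$ of a complex with Laplacians $\Delta^q$ is given by
\begin{equation}\label{E:T}
\log T:=\frac12\sum_q(-1)^q\,q\,\log{\det}'\Delta^q,
\end{equation}
where $\det'$ is the zeta regularized product of the nonzero
eigenvalues.\footnote{This is the sign of \cite{BZ}. The definition printed in
\cite{BH} has $(-1)^{q+1}$, but the anomaly formulas and the normalization of
$\mathcal T_\comb^{\e,\oo}$ used there require \eqref{E:T}; see
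Example~\ref{X:circle}.} For the de Rham complex $\Omega(M;F)$ this is the
Ray--Singer torsion $T_\an(F,g,\mu)$. The \emph{Ray--Singer metric}
$\|\cdot\|_\RS$ on $\det H^*(M;F)$ is $T_\an$ times the metric coming from
harmonic forms. By linear algebra, $\|\cdot\|_\tau$ is likewise the torsion of
$C(\tau;F)$ times the metric coming from harmonic cochains.

We need two special cases of the anomaly formula \cite[Theorem~0.1]{BZ}. They
are proved in the appendix.

\begin{lemma}\label{L:anomaly}
\begin{enumerate}
\item Replacing $\mu$ by $\mu'$, with $|v|_{\mu'}=e^h|v|_\mu$ on $\det F$, adds
$\int_MhE(g)$ to $\log\|\cdot\|_\RS$.
\item Changing $g$ on a compact set near which $\mu$ is parallel does not
affect $\|\cdot\|_\RS$.
\end{enumerate}
\end{lemma}

\subsection{The defect}\label{SS:defect}

\begin{definition}[Defect]
Choose $\tau$ and $g$, and choose $\mu$ parallel near the barycenters. The
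\emph{defect} of $F$ is the real number
\[
\df(M,F):=\log\frac{\|\cdot\|_\RS}{\|\cdot\|_\tau}-R(\omega(\mu),X_\tau,g).
\]
\end{definition}

It is additive under disjoint union.

\begin{proposition}\label{P:inv}
The defect does not depend on $\mu$, $g$ or $\tau$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:anomaly}(i), passing from $\mu$ to $\mu'$ changes the defect by
\[
\int_MhE(g)-\sum_\sigma(-1)^{\dim\sigma}h(x_\sigma)+R(dh,X_\tau,g),
\]
which is zero by \eqref{E:Rdh}. For each of the remaining changes we may
therefore take $\mu$ parallel where the change takes place.

Any change of $g$ is a succession of changes supported in small balls. If $\mu$
is parallel near the ball, then $R$ is unaffected, and so is $\|\cdot\|_\RS$ by
Lemma~\ref{L:anomaly}(ii). During a short piece of an isotopy of $\tau$, the
barycenters stay in disjoint small balls. If $\mu$ is parallel on these balls,
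both $\|\cdot\|_\tau$ and $R$ remain constant.

Now let $\tau'$ be a subdivision of $\tau$. Let $Z\subseteq M$ be the compact
set of points where some convex combination of $X_\tau$ and $X_{\tau'}$
vanishes. It contains the barycenters of both triangulations. Let $\ell$ be a
barycentric coordinate of a simplex $\sigma$ of $\tau$. We claim that on
$\sigma$
\[
d\ell(X)=\ell+O(\ell^2)\qquad\text{for }X=X_\tau\text{ and }X=X_{\tau'}.
\]
Indeed, consider \eqref{E:X}, for $\tau$ or $\tau'$, on a simplex contained in
$\sigma$. The indices with $\ell(b_i)=0$ form an initial segment $i\leq k$,
possibly empty, and $\lambda:=\sum_{j>k}\lambda_j$ is $O(\ell)$. The terms with
$i\leq k<j$ contribute $(1-\lambda)\ell$ to $d\ell(X)$, and the others
$O(\lambda^2)$. This proves the claim.

So both fields increase $\ell$ where $\ell$ is small and positive. The part of
$Z$ in the interior of $\sigma$ therefore lies in a compact convex subset
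$Z_\sigma$ of that interior. The $Z_\sigma$ are disjoint and $F$ is trivial
near each, so we may take $\mu$ parallel near all of them. The linear homotopy
then shows that $X_\tau$ and $X_{\tau'}$ give the same value of $R$.

Finally, the subdivision map $C(\tau';F)\to C(\tau;F)$ respects the filtrations
by the skeleta of $\tau$. The associated graded map is the sum of the
quasi-isomorphisms
\[
C(\tau'|_\sigma,\tau'|_{\partial\sigma};\Z)\otimes F_\sigma\to
C(\sigma,\partial\sigma;\Z)\otimes F_\sigma,
\]
and all copies of $F_\sigma$ carry the same metric, since $\mu$ is parallel on
$Z_\sigma$. A quasi-isomorphism of based complexes over $\Z$ has torsion
$\pm1$, and torsion is multiplicative in filtrations \cite[Theorem~3.1]{Mi}.
Hence $\|\cdot\|_{\tau'}=\|\cdot\|_\tau$.
\end{proof}

\section{Cutting and pasting}\label{S:cut}

Let $A_1,A_2,B_1,B_2$ be compact $n$--manifolds with the same boundary $N$,
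carrying flat bundles whose restrictions to $N$ are identified. Put
\[
U:=N\times[0,1],\qquad M_{ij}:=A_i\cup U\cup B_j.
\]
These closed manifolds inherit flat bundles, all denoted by $F$.
Sections~\ref{SS:var}--\ref{SS:rot} prove the following.

\begin{proposition}\label{P:cut}
$\df(M_{11},F)+\df(M_{22},F)=\df(M_{12},F)+\df(M_{21},F)$.
\end{proposition}

\subsection{A variation formula}\label{SS:var}

Let $K$ be the orthogonal sum of $\Omega(M;F)$ and a finite-dimensional graded
Hermitian space, and let $K_m$, $m\in\Z$, be its Sobolev completions. Extend
$d$ and $\Delta$ by zero on the finite-dimensional summand. Consider a family
$D_s$ of differentials on $K$, with $s$ in a compact interval. Call it
\emph{admissible} if each $(K,D_s)$ is acyclic and $D_s-d$ is a smooth family
of bounded operators on every $K_m$.

In that case $D_s+D_s^*$ differs from $d+d^*$ by an operator bounded on every
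$K_m$, so it satisfies the same elliptic estimates. Thus
$\square_s:=(D_s+D_s^*)^2$ has a basis of smooth eigenvectors, and its powers
define the Sobolev norms, uniformly in $s$. In particular $e^{-t\square_s}$ is
smoothing for $t>0$, and is uniformly bounded on each $K_m$. By acyclicity
$\square_s$ has no kernel, so its spectrum has a positive lower bound
independent of $s$.

For smoothing operators the symbols $O(1)$ and $O(t)$ will refer to $t\to0$ and
to all the operator norms $K_{-m}\to K_m$, or equivalently to all $C^m$ norms
of the kernels. All estimates are uniform in $s$. Suppose $H_t$, $t>0$, is a
smooth family of smoothing operators with $H_tx\to x$ for $x\in K$ as $t\to0$.
Duhamel's formula
$H_t-e^{-t\square_s}=\int_0^te^{-(t-t')\square_s}
(\partial_{t'}+\square_s)H_{t'}\,dt'$ shows that
\begin{equation}\label{E:duhamel}
(\partial_t+\square_s)H_t=O(1)\quad\Longrightarrow\quad
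e^{-t\square_s}=H_t+O(t).
\end{equation}

The next lemma is the computation of Ray and Singer \cite{RS}. A dot denotes
$\partial_s$, and $\Str$ is the alternating sum of traces over all degrees.

\begin{lemma}\label{L:var}
Let $D_s$ be admissible, and suppose that
\begin{itemize}
\item[(a)] $\Tr(e^{-t\square_s}-e^{-t\Delta})=O(t)$ in each degree,
\item[(b)] $\dot D_s=D_sQ_s-Q_sD_s$ with $Q_s\colon K\to K$ continuous of
degree zero,
\item[(c)] $\Str(Q_se^{-t\square_s})=O(t)$.
\end{itemize}
Then the torsion $T(K,D_s)$ is defined by \eqref{E:T}, and it is independent
of $s$.
\end{lemma}

\begin{proof}
Let $\mathbf q$ be multiplication by $q$ in degree $q$, and put
$f(s,t):=\Str(\mathbf q\,e^{-t\square_s})$. By (a) the zeta functions of
$\square_s$ are regular at $0$, and
\[
\log T(K,D_{s_1})-\log T(K,D_{s_0})
=-\frac12\int_0^\infty\bigl(f(s_1,t)-f(s_0,t)\bigr)\frac{dt}t.
\]
We drop the index $s$. The operator $\dot\square$ is the sum of
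$\dot DD^*+D^*\dot D$ and its adjoint. Use
$\dot D\mathbf q=(\mathbf q-1)\dot D$, then (b), and each time the graded
cyclicity of $\Str$, to obtain
\[
\Str\bigl(\mathbf q(\dot DD^*+D^*\dot D)e^{-t\square}\bigr)
=\Str(\dot DD^*e^{-t\square})
=-\Str(Q\square e^{-t\square})
=\partial_t\Str(Qe^{-t\square}).
\]
Hence $\partial_sf=-t\Str(\mathbf q\,\dot\square e^{-t\square})
=-2t\,\partial_t\RE\Str(Qe^{-t\square})$, and by (c)
\[
\int_\epsilon^\infty\partial_sf\,\frac{dt}t
=2\RE\Str(Qe^{-\epsilon\square})=O(\epsilon).
\]
Integrate in $s$ and let $\epsilon\to0$.
\end{proof}

\subsection{The cone of the Whitney map}\label{SS:cone}

Let $Y$ be a compact triangulated manifold, possibly with boundary, with a flat
bundle $F$. Choose smooth functions $\varphi_v$ with sum $1$, where $\varphi_v$
is supported in the open star of the vertex $v$. The Whitney map
$W\colon C(\tau;F)\to\Omega(Y;F)$ is
\[
Wu:=\sum_{(v_0,\dots,v_q)}
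\varphi_{v_0}\,d\varphi_{v_1}\wedge\dots\wedge d\varphi_{v_q}
\otimes u(v_0,\dots,v_q),
\]
summed over all ordered $q$--simplices. It is a chain map and induces the
canonical isomorphism in cohomology. This is de Rham's theorem for the cover by
open stars; cf.\ \cite[Chapter IV]{Wy}. So the mapping cone
\[
K^q(Y):=\Omega^q(Y;F)\oplus C^{q+1}(\tau;F),\qquad
D(a,u):=(da+Wu,\,-\delta u),
\]
is acyclic. Restriction to a codimension zero submanifold which is a
subcomplex commutes with $D$.

\begin{lemma}\label{L:cone}
For closed $M$ one has $T(K(M),D)=\|\cdot\|_\RS/\|\cdot\|_\tau$.
\end{lemma}

\begin{proof}
Put $W_0:=\Pi W\Pi$, where $\Pi$ denotes the harmonic projections. It induces
the same map in cohomology as $W$, so $W-W_0=dk+k\delta$ for some linear map
$k$. The cones of $W_0+s(W-W_0)$, $0\leq s\leq1$, form an admissible family,
and (b) holds with $Q(a,u):=(ku,0)$. Since $\square_s-\Delta$ is smoothing,
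\eqref{E:duhamel} gives $e^{-t\square_s}=e^{-t\Delta}+O(t)$. This implies (a),
and also (c), because $Qe^{-t\Delta}$ is strictly triangular. By
Lemma~\ref{L:var} we may replace $W$ by $W_0$.

The cone of $W_0$ is an orthogonal sum of three complexes. The forms orthogonal
to the harmonic ones contribute $T_\an$. The cochains orthogonal to the
harmonic ones, shifted by one degree, contribute the inverse of the torsion of
$C(\tau;F)$. The cone of the isomorphism $W_0$ between the harmonic spaces
contributes $\prod_q|\det W_0^q|^{(-1)^q}$, which is the quotient of the two
harmonic metrics on $\det H^*(M;F)$.
\end{proof}

\begin{lemma}\label{L:contr}
For $U=N\times[0,1]$ there is an operator $\kappa$ of degree $-1$ on $K(U)$,
continuous in the $C^\infty$ topology, with $D\kappa+\kappa D=\id$.
\end{lemma}

\begin{proof}
Integration along $[0,1]$ and Hodge theory on $N$ give a continuous operator
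$k$ on $\Omega(U;F)$ such that $\id-dk-kd$ has finite rank. Extend $k$ by zero
on cochains. Then $p:=\id-Dk-kD$ is a continuous chain map of finite rank.
Being acyclic, $K(U)$ has a contraction $\kappa_0$, perhaps discontinuous. Take
$\kappa:=k+\kappa_0p$.
\end{proof}

\subsection{Rotating two collars}\label{SS:rot}

\begin{proof}[Proof of Proposition~\ref{P:cut}]
Triangulate $U$, extend the triangulation over each of $A_1$, $A_2$, $B_1$,
$B_2$, and subdivide barycentrically so that the unions are simplicial
complexes. Choose the functions $\varphi_v$ on $U$, and choose $g$ and $\mu$ on
a slightly longer collar. Extend them smoothly over the four pieces, with $\mu$
parallel near all barycenters. The manifolds
\[
Y:=M_{11}\sqcup M_{22},\qquad Y':=M_{12}\sqcup M_{21}
\]
consist of the same pieces, so they have the same integral $R$. By
Lemma~\ref{L:cone} it suffices to show that $K(Y)$ and $K(Y')$ have the same
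torsion. We join them by a family to which Lemma~\ref{L:var} applies.

\step{The family}
Cover $Y$ by
\[
Y_0:=(A_1\cup U)\sqcup(A_2\cup U),\qquad Y_1:=(U\cup B_1)\sqcup(U\cup B_2).
\]
Their intersection is $U\sqcup U$. On $K(U\sqcup U)=K(U)\otimes\C^2$ the matrix
$J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ acts and
commutes with $D$. Let $\eta$ be a smooth real function on $Y$ which is $0$
near the $A_i$, is $1$ near the $B_j$, and is the same on both copies of $U$.
Functions act on forms by multiplication, and on cochains through their values
at the barycenters. For $0\leq s\leq\pi/2$ and $i=0,1$, the operator
\[
G_i:=e^{s(\eta-i)J}
\]
extends by the identity to a unitary automorphism of $K(Y_i)$. Over $U\sqcup U$
we have $G_0=e^{sJ}G_1$. Hence the two operators $G_i^{-1}DG_i$ agree there,
and together they define a differential $D_s$ on $K(Y)$, with $D_0=D$.

The map $x\mapsto(G_0x,G_1x)$ identifies $(K(Y),D_s)$ with the kernel of the
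surjective chain map
\[
K(Y_0)\oplus K(Y_1)\to K(U\sqcup U),\qquad(x_0,x_1)\mapsto x_0-e^{sJ}x_1.
\]
Source and target are acyclic, hence so is the kernel. Moreover, $D_s$ differs
from $d_s:=d+s\,d\eta\wedge J$ by a smooth family of smoothing operators, so
the family is admissible. At $s=\pi/2$ the matrix $e^{sJ}=J$ interchanges the
two copies of $U$, up to one sign. After changing the sign of $x_1$ on
$U\cup B_2$, we obtain an isometry of complexes between $(K(Y),D_{\pi/2})$ and
$(K(Y'),D)$.

\step{Condition \textup{(a)}}
Put $\eta_0:=1-\eta$ and $\eta_1:=\eta$. Choose smooth functions $\psi_i$
supported in the interior of $Y_i$, equal to $1$ near $\supp\eta_i$, and the
same on both copies of $U$. With $\Delta$ the Laplacian of $Y$, put
\[
H_t:=\sum_{i=0,1}G_i^{-1}\psi_i\,e^{-t\Delta}\,\eta_i\,G_i.
\]
It tends to the identity as $t\to0$. Up to a smoothing operator, $\square_s$ is
the Laplacian of $d_s$, which equals $G_i^{-1}\Delta G_i$ in the interior of
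$Y_i$. Therefore
\[
(\partial_t+\square_s)H_t
=\sum_iG_i^{-1}[\Delta,\psi_i]\,e^{-t\Delta}\,\eta_i\,G_i+O(1).
\]
The supports of $d\psi_i$ and $\eta_i$ are disjoint, and away from the diagonal
the heat kernel tends to zero with all its derivatives. So the sum is $O(1)$,
and \eqref{E:duhamel} gives
\begin{equation}\label{E:par}
e^{-t\square_s}=H_t+O(t).
\end{equation}
In each degree $\Tr H_t=\sum_i\Tr(\eta_ie^{-t\Delta})=\Tr e^{-t\Delta}$. This
proves (a).

\step{Condition \textup{(b)}}
Let $K_c(U)\subseteq K(U)$ be the subcomplex of pairs $(a,u)$ such that $a$
vanishes near $\partial U$ and $u$ vanishes on $\partial U$. Restriction
followed by $G_0$, and $G_0^{-1}$ followed by extension by zero, are chain maps
\[
\res_s\colon(K(Y),D_s)\to K(U)\otimes\C^2,\qquad
\ext_s\colon K_c(U)\otimes\C^2\to(K(Y),D_s).
\]
Near $\partial U$ the function $\eta$ is locally constant, and only simplices
of $\partial U$ contribute to $W$. Hence $[D,\eta]=D\eta-\eta D$ maps $K(U)$ to
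$K_c(U)$, with supports in a fixed compact subset of the interior.
Differentiating $G_0^{-1}DG_0$ gives
\[
\dot D_s=\ext_s\,([D,\eta]\otimes J)\,\res_s.
\]
With $\kappa$ from Lemma~\ref{L:contr}, put
\[
Q:=-[D,\eta]\,\kappa,\qquad Q_s:=\ext_s\,(Q\otimes J)\,\res_s.
\]
Since $[D,\eta]$ anticommutes with $D$, we have
$DQ-QD=[D,\eta](D\kappa+\kappa D)=[D,\eta]$. This proves (b).

\step{Condition \textup{(c)}}
The operators $Q_s$ are continuous on $K(Y)$, uniformly in $s$. So
\eqref{E:par} gives
\[
\Str(Q_se^{-t\square_s})=\Str\bigl((Q\otimes J)\,\res_sH_t\ext_s\bigr)+O(t).
\]
Let $k^1_t$ and $k^2_t$ be the kernels of $e^{-t\Delta}$ on $M_{11}$ and on
$M_{22}$, restricted to $U\times U$; on cochains both are the identity. Then
\[
\res_sH_t\ext_s=\sum_{i=0,1}\psi_i\,(G_0G_i^{-1})
\begin{pmatrix}k^1_t&0\\0&k^2_t\end{pmatrix}(G_0G_i^{-1})^{-1}\,\eta_i,
\]
where $G_0G_i^{-1}$ is the constant matrix $\id$ or $e^{sJ}$. The manifolds
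$M_{11}$ and $M_{22}$, with their bundles and metrics, agree near $U$. By the
locality of the heat expansion, $k_t^2-k_t^1=O(t)$ in $C^\infty(U\times U)$.
Consequently
\[
\res_sH_t\ext_s=p_t\otimes\id+O(t),\qquad p_t:=\sum_i\psi_ik^1_t\eta_i.
\]
The trace of $Q$ composed with a smooth kernel is a continuous linear
functional of that kernel, because $Q$ is continuous. We conclude that
\[
\Str(Q_se^{-t\square_s})=\Str(Qp_t)\cdot\tr J+O(t)=O(t).
\]
This proves (c), and Lemma~\ref{L:var} finishes the proof.
\end{proof}

\subsection{Surgery}\label{SS:surgery}

We can now derive the Bismut--Zhang formula in its version for triangulations.

\begin{theorem}\label{T:defect}
$\df(M,F)=0$ for every closed manifold $M$ and every flat bundle $F$.
\end{theorem}

\begin{proof}
Attach a handle $D^k\times D^{n+1-k}$ to a compact $(n+1)$--manifold, and
suppose the result carries a flat bundle of rank $r$. Trivialize the bundle
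over the handle. The boundary changes from $A\cup B_1$ to $A\cup B_2$, where
\[
B_1=S^{k-1}\times D^{n+1-k},\qquad B_2=D^k\times S^{n-k}
\]
carry trivial bundles, and $S^{-1}=\emptyset$. By Proposition~\ref{P:cut} the
defect of the boundary changes by a number $\epsilon_k$ which is independent of
$A$ and of the bundle on $A$. Clearly $\epsilon_0=\df(S^n,\C^r)$. Attaching a
cancelling pair of handles to a disk gives a disk again, so
$\epsilon_k+\epsilon_{k+1}=0$ for $0\leq k\leq n$. Thus
$\epsilon_k=(-1)^k\epsilon_0$.

Now pull $F$ back to $M\times[0,1]$, and build this manifold from the empty set
by attaching handles. Its boundary is $M\sqcup M$, and the alternating count of
the handles is $\chi(M)$. Therefore
\[
2\,\df(M,F)=\chi(M)\cdot\df(S^n,\C^r).
\]
This proves the theorem when $\chi(M)=0$, the only case used below.

If $\chi(M)\neq0$, then $n$ is even. Take the constant metric on the trivial
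bundle over $S^n$. Then $R=0$, and $T_\an=1$ by Hodge duality. The integral
generator of $\det H^*(S^n;\C)$ has harmonic norm
$\mathrm{vol}^{1/2}\mathrm{vol}^{-1/2}=1$, and it has combinatorial norm $1$
because $H^*(S^n;\Z)$ is free. So $\df(S^n,\C^r)=0$.
\end{proof}

\section{Torsion as a function of the representation}\label{S:rep}

Let $M$ be closed and connected, with base point $x_0$ and
$\Gamma=\pi_1(M,x_0)$, and let $V\neq0$ be a finite-dimensional complex vector
space. A point $\rho$ of the algebraic set $\Rep(\Gamma;V)$ of representations
defines a flat bundle $F_\rho$, with fiber $V$ at $x_0$ and parallel transport
$\rho(\gamma)^{-1}$ around a loop $\gamma$. Let $\Rep_0^M(\Gamma;V)$ be the set
of acyclic representations and $\Rep^M(\Gamma;V)$ its Zariski closure, the set
of \emph{generically acyclic} ones. Let $\Sigma(M)$ be the set of $\rho$ at
which $\dim H^*(M;F_\rho)$ is not a local minimum, so that
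$\Rep^M(\Gamma;V)\setminus\Sigma(M)=\Rep^M_0(\Gamma;V)$. If $\chi(M)\neq0$,
then $\Rep^M(\Gamma;V)$ is empty. We therefore assume $\chi(M)=0$, and recall
the definitions of \cite{Tu,BH} in this case.

\subsection{Co-Euler structures and the modified Ray--Singer torsion}

An \emph{Euler structure} $\e=[X,c]$ is represented by a vector field $X$ with
isolated zeros and an integral one-chain $c$ with
$\partial c=\sum_x\ind_X(x)\,x$. Two pairs are equivalent if $c_2-c_1$ is
homologous to the zero set of a generic homotopy from $X_1$ to $X_2$. The group
$H_1(M;\Z)$ acts freely and transitively, by adding cycles to $c$. Hence, given
a triangulation $\tau$, we can write
\begin{equation}\label{E:spider}
\e=[X_\tau,c],\qquad c=\sum_\sigma(-1)^{\dim\sigma}\gamma_\sigma,
\end{equation}
with paths $\gamma_\sigma$ from $x_0$ to $x_\sigma$: choose any paths, and
correct one of them by a loop.

A \emph{co-Euler structure} $[g,\alpha]$ is represented by a Riemannian metric
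and a form $\alpha\in\Omega^{n-1}(M\setminus x_0;\Or_M)$ with $d\alpha=E(g)$.
Two pairs are equivalent if $\alpha_2-\alpha_1$ is the Chern--Simons form of
$g_1$ and $g_2$, modulo exact forms. The \emph{integral} co-Euler structure
$P(\e)=[g,\alpha]$ dual to $\e=[X,c]$ is defined by the condition
\begin{equation}\label{E:P}
\int_M\omega\wedge\alpha=R(\omega,X,g)-\int_c\omega
\end{equation}
for all closed one-forms $\omega$ which vanish near $x_0$ and near the zeros of
$X$.\footnote{By Stokes' theorem the representatives do not matter. A change of
$g$ adds the same Chern--Simons term to both sides, and a change of $X$ adds to
both $R$ and $\int_c\omega$ the integral of $\omega$ over the zero set of the
homotopy. We use only $X=X_\tau$.} For an arbitrary closed one-form put
\[
S(\omega,\alpha):=\int_M(\omega-dh)\wedge\alpha-\int_MhE(g),
\]
where $h$ is any function with $h(x_0)=0$ and $dh=\omega$ near $x_0$; by
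Stokes' theorem the choice is irrelevant. The \emph{modified Ray--Singer
torsion} of an acyclic $\rho$ is
$T_\an(F_\rho,g,\mu)\,e^{-S(\omega(\mu),\alpha)}$.

\subsection{The Milnor--Turaev torsion and its absolute value}

Let $\oo$ be an orientation of $\det H^*(M;\R)$. Orient and order the simplices
of $\tau$ so that the resulting generator of
$\det C(\tau;\R)\cong\det H^*(M;\R)$ is positive, the isomorphism carrying
Turaev's sign \cite{FT}. Transport a basis of $V$ along the paths in
\eqref{E:spider}. This identifies $C^q(\tau;F_\rho)$ with a space $\C^{k_q}$
independent of $\rho$. The differential becomes a matrix $\delta(\rho)$ whose
blocks are $0$ or $\pm\rho(\gamma)$, for certain fixed $\gamma\in\Gamma$.

For acyclic $\rho$ choose tuples $b_q$ of vectors in $\C^{k_q}$ such that
$\delta(\rho)b_q$ is a basis of $\delta(\rho)\C^{k_q}$. The
\emph{Milnor--Turaev torsion} is
\begin{equation}\label{E:MT}
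\mathcal T_\comb^{\e,\oo}(\rho)
:=\prod_q\det[\delta(\rho)b_{q-1},\,b_q]^{(-1)^q}.
\end{equation}
It depends only on $\rho$, $\e$ and $\oo$ \cite{Mi,Tu,FT}.

\begin{theorem}[Burghelea--Haller]\label{T:main}
Let $(M,x_0)$ be a closed connected manifold with fundamental group $\Gamma$,
let $\e$ be an Euler structure, $\oo$ a cohomology orientation, and $V$ a
finite-dimensional complex vector space.
\begin{enumerate}
\item The function $\mathcal T_\comb^{\e,\oo}$ is rational on
$\Rep^M(\Gamma;V)$, and has neither zeros nor poles outside $\Sigma(M)$.
\item For every $\rho\in\Rep^M(\Gamma;V)\setminus\Sigma(M)$, every Hermitian
metric $\mu$ on $F_\rho$, and every representative $(g,\alpha)$ of $P(\e)$,
\[
|\mathcal T_\comb^{\e,\oo}(\rho)|
=T_\an(F_\rho,g,\mu)\cdot e^{-S(\omega(\mu),\alpha)}.
\]
\item For such $\rho$ and every class $[\gamma]\in H_1(M;\Z)$,
\[
\mathcal T_\comb^{\e+[\gamma],\oo}(\rho)
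=\det\rho(\gamma)\cdot\mathcal T_\comb^{\e,\oo}(\rho),\qquad
\mathcal T_\comb^{\e,-\oo}(\rho)=(-1)^{\dim V}\mathcal T_\comb^{\e,\oo}(\rho).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Fix an acyclic $\rho_0$ and tuples $b_q$ for it. The determinants in
\eqref{E:MT} are regular functions of $\rho$ which do not vanish at $\rho_0$.
Wherever none of them vanishes, $(\delta(\rho)b_{q-1},b_q)$ is a basis of
$\C^{k_q}$ for every $q$. There $\rho$ is acyclic and \eqref{E:MT} holds with
the same $b_q$. So $\Rep_0^M(\Gamma;V)$ is Zariski open, and
$\mathcal T_\comb^{\e,\oo}$ is regular and nonzero on it. By definition this
set is dense in $\Rep^M(\Gamma;V)$.

(ii) Choose $\mu'$ parallel near $x_0$ and near the barycenters, and equal to
$\mu$ at $x_0$. Write $|v|_{\mu'}=e^h|v|_\mu$ on $\det F_\rho$, and put
$\omega:=\omega(\mu')=\omega(\mu)-dh$. This $h$ may be used in the definition
of $S(\omega(\mu),\alpha)$. By Lemma~\ref{L:anomaly}(i), the logarithm of the
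right hand side of (ii) is therefore
\begin{equation}\label{E:rhs}
\log T_\an(F_\rho,g,\mu')-\int_M\omega\wedge\alpha.
\end{equation}
We compute the two norms of $1\in\C=\det H^*(M;F_\rho)$ with respect to $\mu'$.
On one hand, $\|1\|_\RS=T_\an(F_\rho,g,\mu')$. On the other, \eqref{E:MT} says
that $1$ corresponds to $\mathcal T_\comb^{\e,\oo}(\rho)$ times the generator
of $\det C(\tau;F_\rho)$ given by the transported bases. Transport along
$\gamma_\sigma$ multiplies norms in $\det F_\rho$ by
$\exp(-\int_{\gamma_\sigma}\omega)$. As $\chi(M)=0$, it follows that
\[
\log\|1\|_\tau=\log|\mathcal T_\comb^{\e,\oo}(\rho)|-\int_c\omega.
\]
Theorem~\ref{T:defect} now reads
\[
\log T_\an(F_\rho,g,\mu')
=\log|\mathcal T_\comb^{\e,\oo}(\rho)|+R(\omega,X_\tau,g)-\int_c\omega.
\]
By \eqref{E:P}, the number \eqref{E:rhs} equals
$\log|\mathcal T_\comb^{\e,\oo}(\rho)|$.

(iii) Preceding the path to one vertex by the loop $\gamma$ adds $[\gamma]$ to
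$\e$. It changes the basis at that vertex by $\rho(\gamma)^{-1}$, and so
multiplies the factor $q=0$ of \eqref{E:MT} by $\det\rho(\gamma)$.
Interchanging two vertices in the ordering reverses $\oo$, and multiplies the
same factor by $(-1)^{\dim V}$.
\end{proof}

\begin{example}\label{X:circle}
The circle provides a check on the signs. Let $M=\R/\Z$, $V=\C$,
$\rho(1)=z\neq1$ and $\e=[\partial_x,0]$. Then
$\mathcal T_\comb^{\e,\oo}(z)=\pm z/(z-1)$, and
$\alpha=\partial_x^*\Psi(g)=-\frac12$, so that
$S(\omega(\mu),\alpha)=-\frac12\log|z|$. Since
$T_\an=(\det\Delta^1)^{-1/2}$, the theorem gives the classical value
$\det\Delta^1=|z-1|^2/|z|$.
\end{example}

\appendix
\section{The anomalies of the Ray--Singer metric}

We prove Lemma~\ref{L:anomaly} from two classical facts. The first is the
variation formula of Ray and Singer \cite{RS}, in the form given in
\cite[Chapter IV]{BZ}; it comes from the same manipulation as
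Lemma~\ref{L:var}. When $g$ and $\mu$ vary smoothly, the derivative of
$\log\|\cdot\|_\RS^2$ is the coefficient of $t^0$ in the expansion of
\[
\Str\bigl((*^{-1}\dot *+\mu^{-1}\dot\mu)\,e^{-t\Delta}\bigr),
\]
where $*$ is the Hodge operator. The second is Patodi's theorem \cite{Pa}: for
the trivial line bundle with constant metric, the coefficient of $t^0$ in the
pointwise supertrace of the heat kernel is $E(g)$. For odd $n$ there is no term
$t^0$, and $E(g)=0$. So let $n$ be even.

\step{Proof of \textup{(i)}}
Let $a(x)\in\End F_x$ be the supertrace over $\Lambda T_x^*M$ of the
coefficient of $t^0$ in $e^{-t\Delta}(x,x)$. It suffices to show that $a$ is
$E(g)$ times the identity, because $\tr(\mu^{-1}\dot\mu)=2\dot h$. We use
Gilkey's count of indices \cite{Gi}; for line bundles see also \cite{AG}.

Take coordinates in which $g_{ij}=\delta_{ij}$ and $\partial g_{ij}=0$ at $x$,
and a parallel frame of $F$ which is orthonormal at $x$. The entries of $a(x)$
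are universal polynomials in the independent variables $\partial^\beta g_{ij}$,
$|\beta|\geq2$, and the real and imaginary parts of the entries of the
Hermitian matrices $\partial^\beta\mu$, $|\beta|\geq1$. Each monomial contains
exactly $n$ derivatives.

If all variables involving the coordinate index $k$ vanish, the jets are those
of a product with a line. Then $a(x)=0$, since the forms with and without
$dx_k$ cancel. So each monomial involves every $k$, and by the symmetry
$x_k\mapsto-x_k$ it does so at least twice. It thus contains at least $2n$
coordinate indices. But $\partial^\beta g_{ij}$ has $|\beta|+2\leq2|\beta|$ of
them, while $\partial^\beta\mu$ has only $|\beta|<2|\beta|$. Hence no
derivative of $\mu$ occurs. We may therefore compute $a(x)$ with parallel
$\mu$, and Patodi's theorem applies.

\step{Proof of \textup{(ii)}}
Join the two Riemannian metrics linearly. Where $\mu$ is parallel, the locally
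defined operator $*$ commutes with $\Delta$ and preserves the parity of forms.
It anticommutes with $*^{-1}\dot *$, as one sees by differentiating
$*^2=\pm1$. Conjugation by $*$ therefore shows that the pointwise supertrace of
$*^{-1}\dot *$ times any heat coefficient equals its own negative. Elsewhere
$\dot *=0$. \qed

\end{document}
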